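\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.} {\em #2}\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Measuring Both Masses in One-Step Decays\\[4pt] with Displaced Tracks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A pair of long-lived particles, each decaying to one visible and one massive invisible particle, may leave only two displaced tracks and missing energy. Park and Zhao found that their techniques give just one relation between the masses in this case, and later reconstructions require the decay vertices. We show that the tracks are enough, with no timing, no production model and no equality between the two decays. We first classify all degeneracies. For identical decays, both masses are determined if and only if the pair sometimes recoils in the transverse plane. We then derive a linear sum rule that gives the masses and lifetimes in closed form and remains exact under unbiased smearing of the missing momentum. Finally, we prove that in an ideal detector the region of mass space allowed by $N$ events shrinks to the true point as $N^{-2}$. This exponent is optimal. No model independent method that uses only the visible and missing momenta, such as the $M_{T2}$ kink, can converge faster than $N^{-2/3}$.
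\end{abstract}

\section{Introduction}

Searches for long-lived particles are now an established part of the program of the Large Hadron Collider (LHC). If one of them finds a signal with missing energy, the mass of the invisible particle will be among the first quantities needed to interpret it. That mass should preferably be measured before any particular model is assumed.

In this paper we study the shortest dual decay chain. Two metastable particles $X_2$ and $Y_2$ (the NLSP's) leave the primary vertex and decay in flight, $X_2\to a_1X_1$ and $Y_2\to b_1Y_1$. The particles $X_1$ and $Y_1$ (the LSP's) are invisible. The particles $a_1$ and $b_1$ each leave one displaced track, and the location of the decay along that track is unknown. Long-lived sleptons decaying to a lepton and a massive dark matter particle are the standard example.

Park and Zhao \cite{PZ} showed how displaced tracks determine the spectrum if the LSP is massless, or if each chain contains a second visible step. For one step and a massive LSP they obtained a ridge in the mass plane. Later work added detector effects \cite{Cottin,BPZ} and used timing to treat unequal decays \cite{Flowers}, but in each case both secondary vertices must be measured. The non-pointing photon method of \cite{Kawagoe} uses timing and a massless gravitino. One may also ignore the displacements and use the kink in the $M_{T2}$ endpoint or related boundaries \cite{LS,Cho,BGL,Crease,MP}, as was done for long-lived particles in \cite{Banerjee}. These methods give both masses when there is upstream transverse momentum, so they are the benchmark for our topology.

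We will borrow several ideas. The use of an impact parameter to fix a decay plane, together with the sign and distribution of the decay time, is familiar from $\tau$ reconstruction, where the masses are known \cite{Jeans}. Testing trial masses for solvability goes back to \cite{Cheng07,CH}. Phase space singularities were developed as a tool in \cite{Kim}, and \cite{Focus} showed in prompt $t\bar t$-like events that they make solvability boundaries accumulate at the true masses. The statistical tools are standard \cite{Teicher,Hansen,IH,Tsybakov}. To our knowledge, the classification, the sum rule and the convergence bounds derived here are new.

We begin by identifying the information that a count of equations leaves out, and by parameterizing each decay with a single number. We then use the lengths of the impact parameters to classify the degeneracies and derive the sum rule. Next we use their directions to obtain the $N^{-2}$ law. The two longer proofs are given in the appendices. All of our results are analytic, and no simulation is reported.

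\section{Counting the Constraints}

For $N$ events with displaced tracks and $n$ mass equalities between the chains, the count of \cite{PZ} leaves $4N-2nN+n$ unknowns. One-step decays have $n\le2$, so adding events never closes the system. Indeed, once a trial spectrum is chosen, each event has exactly as many unknowns as equations.

This count omits two facts. First, the solution must be real, with both decays occurring after the collision. Second, the decay times follow an exponential law. We will see that either fact is enough to measure the masses.

Let $i=a,b$ label the two sides, which may be distinguished by charge or flavor. Denote the NLSP mass, LSP mass and NLSP lifetime by $M_i$, $m_i$ and $\tau_i$. We assume throughout that:
\begin{enumerate}
\item The events are independent and identically distributed. The primary vertex is known, trajectories are straight, the visible particles are massless, and the LSP's carry all of the missing momentum.
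\item The proper decay times $t_i$ are exponential with means $\tau_i$, and are independent of each other and of the momenta.
\item The NLSP momenta $\vec P_i=M_i\vec u_i$ are nonzero and bounded, with an otherwise arbitrary distribution.
\item Given the NLSP momenta, the track directions $\hat n_a,\hat n_b$ have a joint density that is positive almost everywhere. Polarization and spin correlations are allowed.
\end{enumerate}
Measurements are taken to be exact unless stated otherwise. Two of our results need the following additional condition, which guarantees some recoil.

\medskip\noindent{\bf Condition R.} {\em The variables $(\vec u_a,\vec u_b,\hat n_a,\hat n_b)$ have a bounded joint density. This density is bounded away from zero, for all track directions, when $(\vec u_a,\vec u_b)$ lies in some open set $U$. The set $U$ contains a pair whose transverse components are collinear.}\medskip

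\noindent For example, $U$ may be an arbitrarily small neighborhood of an ordinary back-to-back configuration. Neither $U$ nor the density needs to be known. We take the beam along $z$ and choose the $x$ axis so that this collinear pair lies in the $xz$ plane.

\section{Parameterizing the Decays}

Consider one side of the event and drop the index $i$. The track has momentum $\vec p=E\hat n$. Its point of closest approach to the primary vertex is $\vec d=d\,\hat e$, with $d>0$ and $\hat e\cdot\hat n=0$. The decay point $t\vec P/M$ lies on the track, so
\beq
\vec P=P_\parallel\,\hat n+k\,\hat e,\qquad k>0,\qquad d=\frac{t\,k}{M}.
\label{plane}
\eeq
It is convenient to trade the two masses for
\beq
\Delta=M^2-m^2,\qquad A=M^2/\Delta .
\eeq
The LSP mass shell $(P-p)^2=m^2$ gives $P^0-P_\parallel=\Delta/2E$. The NLSP mass shell then gives $P^0+P_\parallel=2E(M^2+k^2)/\Delta$. Subtracting, we find that the NLSP momentum lies on one half of a parabola,
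\beq
\vec P(k)=\Big(A-\frac{\Delta}{4E^2}+\frac{k^2}{\Delta}\Big)\vec p+k\,\hat e .
\label{parabola}
\eeq
The only remaining constraint comes from the missing transverse momentum. In terms of the measured recoil of the NLSP pair, it reads
\beq
\vec Q\equiv\vec{\slashed p}_T+\vec p_{aT}+\vec p_{bT}=\vec P_{aT}(k_a)+\vec P_{bT}(k_b).
\label{recoil}
\eeq
The data for one event are $\vec Q$, the lengths $d_a,d_b$, and the variables $\zeta=(\vec p_a,\hat e_a,\vec p_b,\hat e_b)$. Note that $\zeta$ and $\vec Q$ depend on the momenta but not on the decay times.

We will also need these relations in terms of velocities. Let $w=\Delta/2M$ be the visible energy in the NLSP rest frame, and define $\xi=E/w$ and $\kappa=k/M$. Then
\beq
\vec u=\tfrac12\big[\xi(1+\kappa^2)-\xi^{-1}\big]\hat n+\kappa\,\hat e,\qquad
u^0-\vec u\cdot\hat n=\xi^{-1},
\label{vel}
\eeq
\beq
\xi\kappa^2=2u^0-\xi-\xi^{-1}.
\label{kappa}
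\eeq
Since $\vec u$ is bounded, so are $\xi$, $\xi^{-1}$ and $\kappa$. If $\varphi$ is the azimuth of $\hat e$ about $\hat n$, the invariant measure at fixed $\hat n$ is
\beq
\frac{d^3u}{u^0}=\kappa\,d\kappa\,d\varphi\,\frac{d\xi}{\xi}.
\label{measure}
\eeq

\section{Masses from the Decay Law}

\subsection{Exact Missing Momentum}

We first ask when two spectra can give the same data if nothing is assumed about production.

\result{1}{A second model with parameters $(M_i',m_i',\tau_i')$ can reproduce the distribution of the data, for some choice of its production and decay distributions, if and only if
\beq
\tau_i'=\tau_i,\qquad w_i'=w_i,\qquad
\sum_{i=a,b}\Big(\frac{M_i'}{M_i}-1\Big)\vec P_{iT}=0\quad\text{with probability one}.
\label{degen}
\eeq}

Suppose that Eq.~[\ref{degen}] holds, and give the second model the same distribution of $(\vec u_i,\hat n_i)$ as the first. The tracks then have the same distribution by Eqs.~[\ref{plane}] and [\ref{vel}], and the last condition says that $\vec Q$ is unchanged. This proves sufficiency.

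For the converse, let $\ell_i=\tau_ik_i/M_i$. Given the momenta, the $d_i$ are independent exponential variables with means $\ell_i$. Hence for all $s_a,s_b\ge0$,
\beq
{\rm Prob}\,(d_a>s_a,\ d_b>s_b\,|\,\zeta,\vec Q)=\big\langle e^{-s_a/\ell_a-s_b/\ell_b}\,\big|\,\zeta,\vec Q\big\rangle .
\eeq
The left side is observable. The right side is the Laplace transform of the conditional distribution of $(1/\ell_a,1/\ell_b)$, and so determines it. This is the usual argument for identifying a mixture \cite{Teicher}. Two models that give the same data therefore give the same joint distribution of $(\zeta,\vec Q,\ell_a,\ell_b)$.

In the second model, Eq.~[\ref{recoil}] is a relation among exactly these variables, with $k_i'=M_i'\ell_i/\tau_i'$. That relation must then hold with probability one in the first model as well. There $k_i'=\rho_ik_i$, with $\rho_i=M_i'\tau_i/(M_i\tau_i')$. Subtracting the two versions of Eq.~[\ref{recoil}] gives
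\beq
\sum_i\big[B_i\,\vec p_{iT}+(\rho_i-1)\vec P_{iT}\big]=0,
\label{diff}
\eeq
where on each side
\[
B=(A'-\rho A)-\frac{\Delta'-\rho\Delta}{4E^2}+\Big(\frac{\rho^2}{\Delta'}-\frac{\rho}{\Delta}\Big)k^2 .
\]
For almost every pair of NLSP momenta, Eq.~[\ref{diff}] holds for almost all track directions, and therefore for all of them by continuity. Fix such a pair and vary $\hat n_a$ alone. The vector $B_a\vec p_{aT}$ must be constant. It vanishes when $\hat n_a$ points along the beam, so $B_a$ vanishes identically. The same holds for $B_b$.

Now $\xi B$ is a linear combination of $\xi$, $\xi^{-1}$ and $\xi\kappa^2$. Since $\vec u\ne0$, the variable $\xi$ covers an interval as $\hat n$ varies, and Eq.~[\ref{kappa}] shows that the three functions are linearly independent there. Thus $A'=\rho A$ and $\Delta'=\rho\Delta$. It follows that $M'=\rho M$, $w'=w$ and $\tau'=\tau$, and Eq.~[\ref{diff}] becomes the last condition in Eq.~[\ref{degen}]. This completes the proof.

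In particular, all four masses and both lifetimes are determined if $\vec P_{aT}$ and $\vec P_{bT}$ fail to be collinear in a nonzero fraction of events. If the decays are known to be identical, the masses are determined exactly when $\vec Q\ne0$ in a nonzero fraction of events. If $\vec Q$ always vanishes, one can only learn that the masses lie on the curve
\beq
M=w+\sqrt{w^2+m^2}.
\label{ridge}
\eeq
For the benchmark $(M,m)=(107,50)$ GeV of \cite{PZ}, we have $w=41.8$ GeV. A ridge is therefore unavoidable for direct pair production without radiation, but any recoil removes the exact degeneracy. The need for recoil was already known for the kink and vertex methods \cite{BGL,BPZ}. Result 1 shows that its absence is the only obstruction when just the tracks are measured.

\subsection{Smeared Missing Momentum}

A Laplace transform is hard to invert in practice, and the missing momentum is the least precise part of the data. Both difficulties can be avoided because Eq.~[\ref{parabola}] is only quadratic in $k$. At fixed momenta, the decay law gives
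\beq
k=\frac{M}{\tau}\langle d\rangle,\qquad k^2=\frac{M^2}{2\tau^2}\langle d^2\rangle .
\label{moments}
\eeq
Inside an average, we may therefore replace the unknown $k$ and $k^2$ by measured quantities. For each side define four transverse vectors $\vec R_{ij}$ and four constants $c_{ij}$:
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
$j$ & 1 & 2 & 3 & 4\\
\hline
$\vec R_{ij}$ & $\vec p_{iT}$ & $\vec p_{iT}/E_i^2$ & $d_i\,\hat e_{iT}$ & $d_i^2\,\vec p_{iT}$\\
$c_{ij}$ & $A_i$ & $-\Delta_i/4$ & $M_i/\tau_i$ & $M_i^2/(2\tau_i^2\Delta_i)$\\
\hline
\end{tabular}
\end{center}
Let $\vec Q^{\rm obs}$ differ from $\vec Q$ by an error with finite variance, whose mean is zero given the true event. The size and shape of this error need not be known.

\result{2}{For every bounded transverse weight $\vec W(\zeta)$,
\beq
\big\langle\vec W\cdot\vec Q^{\rm obs}\big\rangle=\sum_{i,j}c_{ij}\,\big\langle\vec W\cdot\vec R_{ij}\big\rangle .
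\label{sumrule}
\eeq
Under Condition R, the polynomial weights up to some finite degree determine all eight coefficients. The parameters on each side are then
\beq
M^2=-4c_1c_2,\qquad m^2=4c_2(1-c_1),\qquad \tau=M/c_3 .
\label{closed}
\eeq}

Eq.~[\ref{sumrule}] follows by averaging first over the error and the decay times at fixed momenta, and then using Eqs.~[\ref{parabola}], [\ref{recoil}] and [\ref{moments}].

To prove uniqueness, suppose that some combination of the $\vec R_{ij}$ averages to zero against every polynomial weight. Since $\zeta$ is bounded, polynomials are dense, and the mean of this combination at fixed $\zeta$ must vanish. Absorbing nonzero constants into its coefficients $\beta_{ij}$, we have with probability one
\beq
\sum_i\Big[\Big(\beta_{i1}+\frac{\beta_{i2}}{\xi_i^2}+\beta_{i4}\langle\kappa_i^2|\zeta\rangle\Big)\vec p_{iT}
+\beta_{i3}\langle\kappa_i|\zeta\rangle\,\hat e_{iT}\Big]=0 .
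\label{null}
\eeq
Choose a pair in $U$ with $\vec u_b$ in the $xz$ plane and $\vec u_a$ slightly out of it. Take both tracks in the $xz$ plane, with $\hat n_b$ not collinear with $\vec u_b$. For this event $\kappa_a,\kappa_b>0$ and $p_{ay}=p_{by}=e_{by}=0$, while $e_{ay}\ne0$. By Condition R and Eq.~[\ref{measure}], the density of $(\zeta,\kappa_a,\kappa_b)$ is bounded above everywhere and bounded below near this event. Hence $\langle\kappa_a|\zeta\rangle$ is bounded away from zero for nearby $\zeta$. As $\zeta$ approaches the chosen value, the $y$ component of Eq.~[\ref{null}] forces $\beta_{a3}=0$. Exchanging the sides gives $\beta_{b3}=0$.

The vectors $\vec p_{aT}$ and $\vec p_{bT}$ are almost always linearly independent, so on each side
\beq
\beta_1+\beta_2/\xi^2+\beta_4\langle\kappa^2|\zeta\rangle=0 .
\label{null2}
\eeq
Let $\gamma>1$ be the upper endpoint of the distribution of $u^0$. Eq.~[\ref{kappa}] gives $\xi\kappa^2\le2\gamma-\xi-\xi^{-1}$, which vanishes at $\xi_\pm=\gamma\pm\sqrt{\gamma^2-1}$. Nearly forward and nearly backward decays of the fastest NLSP's come arbitrarily close to both values. Taking the two limits in Eq.~[\ref{null2}] gives $\beta_1=\beta_2=0$. Then $\beta_4=0$ as well, because $\kappa>0$. Finally, the null spaces for weights of increasing degree form a decreasing sequence of subspaces of $\mathbb R^8$ with trivial intersection. One of them is therefore already trivial, which completes the proof.

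To apply the sum rule, choose weights $\vec W_l$ that give full rank. Let $h_l$ and $S_{l,ij}$ be the sample averages of $\vec W_l\cdot\vec Q^{\rm obs}$ and $\vec W_l\cdot\vec R_{ij}$, and set
\beq
\hat c=(S^TS)^{-1}S^Th .
\eeq
This is a method of moments estimator \cite{Hansen}. The matrix $S$ converges to a matrix of full rank, and $h-Sc$ is an average of independent terms with zero mean and finite variance. The resulting values of $M_i^2$, $m_i^2$ and $\tau_i$ are therefore consistent, with asymptotically Gaussian errors of order $N^{-1/2}$. The unused relation $c_3^2=-8c_2c_4$ tests the assumed topology.

A displacement cut $d_i>d_0$ is easy to include. For events that pass it, $d_i-d_0$ has the original exponential distribution, so we simply replace $d_i$ by $d_i-d_0$ in $\vec R_{ij}$. The cut multiplies the momentum distribution by $e^{-d_0/\ell_a-d_0/\ell_b}$, which leaves each step of the uniqueness proof intact. Any cut or efficiency that depends on $\zeta$ can be absorbed into $\vec W$. The sum rule then remains exact, although the rank must be checked on the selected sample.

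\section{Masses from the Decay Planes}

\subsection{The Allowed Region}

We now return to exact measurements and use only $\zeta$ and $\vec Q$. Write $\theta=(A_a,\Delta_a,A_b,\Delta_b)$ for the true spectrum. Fix any compact scan range $K$ of trial spectra with positive entries that contains $\theta$. For identical decays, $K$ may be restricted to equal masses.

We say that an event allows $\theta'$ if Eq.~[\ref{recoil}], evaluated with the trial masses, has a solution with $k_a',k_b'\ge0$. This test requires only the solution of two quadratic equations. Let $\mathcal A_N\subset K$ be the set of spectra allowed by all $N$ events. It always contains $\theta$.

\result{3}{Under Condition R there are constants $L,c>0$ such that, for all $N$ and all $0<\epsilon\le1$,
\beq
{\rm Prob}\,\big(\mathcal A_N\text{ contains a point with }|\theta'-\theta|\ge\epsilon\big)\le L\,e^{-cN\sqrt\epsilon}.
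\label{rate}
\eeq
Any point of $\mathcal A_N$ therefore gives all four squared masses with errors of order $N^{-2}$.}

Here distances are measured in any fixed units, and the constants depend on the model and on $K$. The proof is given in Appendix A, but the mechanism is simple. Eq.~[\ref{recoil}] asks two half parabolas in the transverse plane to intersect. If they are within an angle of order $\sqrt\epsilon$ of being tangent, a shift of order $\epsilon$ in the masses can separate them. Such events make up a fraction of order $\sqrt\epsilon$ of the sample. The work lies in showing that no other intersection survives, and that every direction in mass space is excluded by some such event.

This last property fails without the impact parameters. For identical decays the allowed region is then $M'\ge M_{T2}^{\rm max}(m')$ \cite{CH}, which remains unbounded however many events are collected.

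\subsection{Can Any Method Do Better?}

To bound all possible methods, we compare the true model with one displaced along the ridge. For $s>0$, replace $M_i$ by $e^sM_i$, keeping $w_i$, $\tau_i$ and the distribution of $(\vec u_i,\hat n_i)$ fixed. The only effect on the data is the rescaling $\vec Q\to e^s\vec Q$.

\result{4}{Suppose that $(\vec u_a,\vec u_b,\hat n_a,\hat n_b)$ has density $g^2$ with respect to $\prod_i d\Omega_i\,d^3u_i/u_i^0$, where $g$ is Lipschitz and has bounded support. Set $r=1$ if all of the data may be used, and $r=3$ if only $\vec p_a$, $\vec p_b$ and $\vec{\slashed p}_T$ may be used. There is a constant $c'>0$ with the following property. For $s=c'N^{-2/r}$, every estimator of $M_a$ from $N$ events errs by at least $sM_a/2$, with probability at least $1/4$, in one of the two models.}

The proof is given in Appendix B. The smoothness assumption is compatible with Condition R. Moreover, rescaling $\vec Q$ simply rescales the allowed spectra by $e^s$, so Eq.~[\ref{rate}] holds uniformly for small $s$. When both conditions hold, we obtain the following comparison:
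\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Information used & Order of best error & Events for precision $\epsilon$\\
\hline
Visible and missing momenta & at least $N^{-2/3}$ & at least $\epsilon^{-3/2}$\\
The same, with displaced tracks & $N^{-2}$ & $\epsilon^{-1/2}$\\
\hline
\end{tabular}
\end{center}
The first line applies to the methods of \cite{LS,Cho,BGL,Crease,MP} in this topology, and to any other variable or fit built from the same inputs. Rates faster than $N^{-1/2}$ are a known feature of densities with a singular edge whose position depends on the parameters \cite{IH}.

\section{Conclusions}

We have studied one-step dual decays to massive invisible particles, when neither secondary vertex is measured. Under the assumptions stated with each result, we found that:
\begin{enumerate}
\item The only exact degeneracies are those of Eq.~[\ref{degen}]. For identical decays, any recoil removes them.
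\item Four masses and two lifetimes follow from a linear sum rule, which is unaffected by unbiased errors in the missing momentum.
\item The allowed region shrinks at the optimal rate $N^{-2}$, while methods that ignore the displacements are limited to $N^{-2/3}$.
\end{enumerate}

The $N^{-2}$ law is a statement about an ideal detector, and it will cease to apply once the allowed region is as small as the experimental resolution. We have not computed the constants in the error bounds, and Result 1 indicates that they deteriorate as the recoil becomes small. The sum rule tolerates missing momentum errors and displacement cuts. It does not account for backgrounds, tracking errors, magnetic bending, cuts on the measured missing momentum, or efficiencies that depend on the unobserved decay radius. A detector simulation would be needed to find how many events an LHC measurement requires.

\section{Appendix A}

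Here we prove Result 3. We label an event by its true variables $\omega=(\hat n_i,\hat e_i,E_i,k_i)$, and allow $k_i=0$ as a limiting case. By Condition R and Eq.~[\ref{measure}], the density of $\omega$ is at least a constant times $k_ak_b$ when the velocities lie in $U$. Define
\beq
\vec F(k';\omega,\theta')=\vec P_{aT}(k_a';\theta')+\vec P_{bT}(k_b';\theta')-\vec Q(\omega).
\eeq
The event allows $\theta'$ when $\vec F$ has a zero with $k_a',k_b'\ge0$.

\medskip\noindent{\em Step 1: Bounding the solutions.}
Let $\mathcal H$ be the set of events with $n_{iy}\ge0$ and $e_{iy}>0$ on both sides. For such an event, dropping nonnegative terms from $F_y=0$ gives
\beq
k_a'e_{ay}+k_b'e_{by}\le Q_y+\sum_i\frac{\Delta_i'\,n_{iy}}{4E_i}.
\eeq
Suppose that events in $\mathcal H$ converge to $\omega_0\in\mathcal H$ while the trial spectra converge to $\theta'$. Any corresponding solutions remain bounded, so they can accumulate only at solutions for $(\omega_0,\theta')$. If $(\omega_0,\theta')$ has no solution, then neither do nearby events in $\mathcal H$ at nearby spectra. If it has exactly one solution, then all of their solutions lie close to that one.

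\medskip\noindent{\em Step 2: Distant spectra.}
Fix $\theta'\ne\theta$. Choose velocities in $U$ that lie in the $xz$ plane, with $u_{ix}\ne0$. Let $\omega_0\in\mathcal H$ be the event with $\hat n_i=\vec u_i/|\vec u_i|$, $k_i=0$ and $\hat e_i=\hat y$. Then $F_y=k_a'+k_b'$, so any solution has $k_a'=k_b'=0$. The remaining equation is
\beq
\sum_i n_{ix}\Big[(A_i'-A_i)E_i-\frac{\Delta_i'-\Delta_i}{4E_i}\Big]=0 .
\label{corner}
\eeq
Changing the speeds within $U$ varies $E_a$ and $E_b$ independently. The functions $E_a$, $1/E_a$, $E_b$ and $1/E_b$ are linearly independent, so we can choose $\omega_0$ to violate Eq.~[\ref{corner}].

By Step 1, all events in $\mathcal H$ near $\omega_0$ exclude a neighborhood of $\theta'$. These events have positive probability. For any $\epsilon_0>0$, finitely many such neighborhoods cover the compact set of $\theta'\in K$ with $|\theta'-\theta|\ge\epsilon_0$.

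\medskip\noindent{\em Step 3: Tangent events.}
Again take velocities in $U$ that lie in the $xz$ plane, and write each as $\vec u=(\sinh\alpha,0,\cosh\alpha\sinh\eta)$ with $\eta\ne0$. With signs $\varsigma_a=+1$ and $\varsigma_b=-1$, choose the visible momenta
\beq
\vec p=w\,e^{\varsigma\alpha}\,(\varsigma,0,\sinh\eta).
\eeq
These satisfy $u^\mu p_\mu=w$, as required. The corresponding values of $\hat e$ and $k$ are
\beq
\hat e^{\,0}={\rm sgn}(\eta)\,(-\varsigma\tanh\eta,\ 0,\ {\rm sech}\,\eta),\qquad
k^0=\frac{\Delta\,|\tanh\eta|}{2|p_x|},
\eeq
and substitution gives
\beq
\frac{dP_x}{dk}=\frac{2k^0p_x}{\Delta}+e^0_x=0,\qquad
\frac1{4E^2}+\frac{(k^0)^2}{\Delta^2}=\frac1{4p_x^2}.
\label{tangent}
\eeq
Now keep $\vec p$ fixed and tilt each decay plane by a small angle $\phi_i>0$:
\beq
\hat e=\hat e^{\,0}\cos\phi+\hat y\sin\phi,\qquad k=k^0\cos\phi .
\eeq
The resulting event $\omega_0$ lies in $\mathcal H$, has $k_i>0$, and has velocities in $U$. It still satisfies $dP_x/dk=0$. Writing $k_i'=k_i+v_i$, we find at the true masses
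\beq
F_x=\frac{p_{ax}}{\Delta_a}v_a^2+\frac{p_{bx}}{\Delta_b}v_b^2,\qquad
F_y=v_a\sin\phi_a+v_b\sin\phi_b .
\eeq
On the line $F_y=0$ this gives
\beq
F_x=\lambda\,v_a^2,\qquad
\lambda=\frac{p_{ax}}{\Delta_a}+\frac{p_{bx}}{\Delta_b}\,\frac{\sin^2\phi_a}{\sin^2\phi_b}.
\eeq
If $\lambda\ne0$, the true solution is the only one. Since $p_{ax}>0>p_{bx}$, we can give $\lambda$ either sign by choosing the ratio of the tilts, however small the tilts are.

Let $\nu$ be the gradient of $F_x$ with respect to $\theta'$ at the true solution. By Eqs.~[\ref{parabola}] and [\ref{tangent}], as the tilts go to zero,
\beq
\nu\to\Big(p_{ax},\ -\frac1{4p_{ax}},\ p_{bx},\ -\frac1{4p_{bx}}\Big).
\label{normal}
\eeq
Varying $\alpha_a$ and $\alpha_b$ changes $p_{ax}$ and $p_{bx}$ independently, so these limits span $\mathbb R^4$. Given any unit vector $\hat\delta$ in mass space, we first choose the $\alpha_i$ so that the limit is not orthogonal to $\hat\delta$. We then choose small tilts that give $\lambda$ the sign for which
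\beq
2\beta\equiv{\rm sgn}(\lambda)\,\nu\cdot\hat\delta>0 .
\label{sign}
\eeq

\medskip\noindent{\em Step 4: Nearby spectra.}
Take $\omega\in\mathcal H$ near the event $\omega_0$ of Step 3, and take $\theta'$ near $\theta$. By Step 1, any solution has small $v_a$ and $v_b$. Since $\partial F_y/\partial v_b=\sin\phi_b\ne0$ at $\omega_0$, the equation $F_y=0$ determines $v_b$ as a smooth function of the other variables. Substituting it into $F_x$ leaves a single equation $f(v_a;\omega,\theta')=0$, with $f(0;\omega,\theta)=0$.

Let $J(\omega)=\partial f/\partial v_a$ at $v_a=0$ and $\theta'=\theta$. At $\omega_0$ we have
\beq
J=0,\qquad\frac{\partial^2f}{\partial v_a^2}=2\lambda,\qquad
\frac{\partial f}{\partial\theta'}=\nu,\qquad
\frac{\partial J}{\partial k_a}=\frac{2p_{ax}}{\Delta_a}\ne0 .
\eeq
Shrink the neighborhoods if necessary, and restrict the direction of $\theta'-\theta$ to a small cone about $\hat\delta$. Taylor's theorem in $v_a$, the mean value theorem in $\theta'$ and Eq.~[\ref{sign}] then give
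\beq
{\rm sgn}(\lambda)\,f\ \ge\ -|Jv_a|+\frac{|\lambda|}{2}v_a^2+\beta\,|\theta'-\theta|
\ \ge\ \beta\,|\theta'-\theta|-\frac{J^2}{2|\lambda|}.
\eeq
Hence there is a fixed $\epsilon_0>0$ for which any one of these events with $J^2<2|\lambda|\beta\epsilon$ excludes every spectrum in the cone with $\epsilon\le|\theta'-\theta|\le\epsilon_0$.

Because $\partial J/\partial k_a\ne0$, we may use $J$ as a local coordinate in place of $k_a$. The conditions that define $\mathcal H$ do not involve $k_a$, and the density is bounded below near $\omega_0$. This class of events therefore has probability at least a constant times $\sqrt\epsilon$.

\medskip\noindent{\em Step 5: Combining the classes.}
Finitely many cones cover all directions in $\mathbb R^4$. Take the smallest of their values of $\epsilon_0$, and add the classes of Step 2 for that value. We obtain a fixed number $L$ of classes, each with probability at least $c\sqrt\epsilon$. A sample with one event from each class excludes every $\theta'\in K$ with $|\theta'-\theta|\ge\epsilon$. The probability that some class is empty is at most $L(1-c\sqrt\epsilon)^N$, which proves Eq.~[\ref{rate}].

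\section{Appendix B}

Here we prove Result 4, using the squared Hellinger distance $H^2=\int(\sqrt{f_1}-\sqrt{f_2})^2$ between two densities. We need three standard properties. First, $H^2$ cannot increase when variables are discarded. Second, it is subadditive when each density is split into two nonnegative parts. Third, the total variation distance between samples of $N$ independent events is at most $\sqrt{NH^2}$ (see Chapter 2 of \cite{Tsybakov}). We will show that for one event and small $s$,
\beq
H^2\le C\,s^{r/2}.
\label{hell}
\eeq
Here and below, $C$ denotes a constant that may change from line to line.

Given Eq.~[\ref{hell}], choose $s=c'N^{-2/r}$ with $c'$ small enough that the total variation distance is at most $1/2$. The two error probabilities of any test between the models then sum to at least $1/2$. The two values of $M_a$ differ by at least $sM_a$. Applying the bound to the test that selects the value nearer to the estimate gives Result 4.

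\medskip\noindent{\em Step 1: The hidden variables.}
With tracks, the variables $(\hat n_i,\hat e_i,\xi_i,d_i)$ are observed and $\kappa=(\kappa_a,\kappa_b)$ is hidden. The factor $\kappa_i$ in Eq.~[\ref{measure}] cancels against the normalization of the exponential law for $d_i$. The density with respect to $d\kappa_ad\kappa_b$, times a fixed measure on the observed variables, is therefore $\psi^2$, where
\beq
\psi=g\prod_i\tau_i^{-1/2}\,e^{-d_i/(2\tau_i\kappa_i)} .
\label{psi}
\eeq
With momenta only, $(\hat n_i,\xi_i)$ are observed. In that case $\kappa$ denotes the four components of the vectors $\vec\kappa_i=\kappa_i\hat e_i$, and $\psi=g$.

In both cases $\psi$ is the same in the two models. The remaining observable is $e^s\vec q$, where $\vec q=\sum_iM_i\vec u_{iT}$ is quadratic in $\kappa$ by Eq.~[\ref{vel}]. Let $D=\partial\vec q/\partial\kappa$, and let $\sigma=\min|D^T\hat v|$, minimized over transverse unit vectors $\hat v$. Define $G=\min(\sigma,\kappa_a,\kappa_b)$ with tracks and $G=\sigma$ without them.

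We work in a region $|\vec u_i|\le u_{\max}$ that contains the support of $g$ in its interior. There $\vec q$ and its derivatives are bounded, and $G$ is bounded and Lipschitz in $\kappa$.

\medskip\noindent{\em Step 2: The singular region.}
Let $\mu$ be the measure $\prod_id\Omega_i\,d^3u_i/u_i^0$ on this region. It is finite and invariant under separate rotations of the two sides. We claim that
\beq
\mu(G<\delta)\le C\delta^{\,r}.
\label{volume}
\eeq

With tracks, the columns of $D$ are the transverse parts of $M_i\vec T_i$, where $\vec T=\xi\kappa\,\hat n+\hat e$ has length at least one. If $\sigma<\delta$, some $\hat v$ satisfies $|\hat v\cdot\hat T_i|<\delta/M_i$ on both sides, and so $|\hat T_b\cdot(\hat z\times\hat T_a)|<C\delta$. Under $\mu$, the directions $\hat T_a$ and $\hat T_b$ are independent and isotropic. The measure of this set is thus at most $C\delta\,\langle1/|\hat z\times\hat T_a|\rangle$, and the average equals $\pi/2$. The regions $\kappa_i<\delta$ add at most $C\delta^2$. This gives $r=1$.

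With momenta only, the derivative $\partial\vec u/\partial\vec\kappa$ maps a vector $\vec h\perp\hat n$ to $\vec h+\xi(\vec\kappa\cdot\vec h)\hat n$. It shortens no vector, and its image is the plane with unit normal $\hat N\propto\hat n-\xi\vec\kappa$. Hence $|D^T\hat v|^2\ge\sum_iM_i^2|\hat v\times\hat N_i|^2$. If $\sigma<\delta$, then $\hat N_a$ lies within $C\delta$ of the transverse plane, and $\hat N_b$ lies within $C\delta$ of $\pm\hat N_a$. The normals are independent and isotropic, so these conditions have measure at most $C\delta\cdot\delta^2$. This gives $r=3$.

Since $r<4$, summing Eq.~[\ref{volume}] over the shells $2^j\delta\le G<2^{j+1}\delta$ also gives
\beq
\int_{G\ge\delta}G^{-4}\,d\mu\le C\delta^{\,r-4}.
\label{shells}
\eeq

\medskip\noindent{\em Step 3: The regular region.}
Away from the singular region, a small change in $\kappa$ can imitate the rescaling of $\vec q$. Let $\chi$ rise linearly from $0$ at $G=\delta$ to $1$ at $G=2\delta$, and be constant outside that range. Split the density into $\Psi^2$ and $(1-\chi^2)\psi^2$, where $\Psi=\chi\psi$. The second part has total probability at most $C\delta^r$, and so contributes at most $C\delta^r$ to $H^2$.

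For the first part, hold the observed variables of Step 1 fixed and consider the vector field in $\kappa$ space
\beq
V=D^T(DD^T)^{-1}\vec q,\qquad DV=\vec q,\qquad |V|\le\frac C\sigma,\qquad|\nabla V|\le\frac C{\sigma^2}.
\eeq
The bounds hold because $D^+=D^T(DD^T)^{-1}$ has norm $1/\sigma$ and derivative
\[
\partial D^+=-D^+(\partial D)D^++(1-D^+D)(\partial D)^T(DD^T)^{-1}.
\]
Flowing along $V$ for a time $s$ multiplies $\vec q$ by $e^s$. Suppose that $\delta$ is small and $s\le c_0\delta^2$, with $c_0$ a sufficiently small constant. A trajectory that starts in the support of $\Psi$ then moves a distance of at most $Cs/\delta$. It stays in our bounded region and has $G\ge\delta/2$, so the flow is well defined.

Let $\Psi_s^2$ be the density obtained by transporting $\Psi^2$ with this flow. The density $\Psi^2$ in the displaced model gives the same observables as $\Psi_s^2$ in the original model. The contribution of this part to $H^2$ is therefore at most $\|\Psi_s-\Psi\|^2$. Transport preserves the $L^2$ norm of the square root of a density, and has generator $-(V\cdot\nabla+\frac12\nabla\cdot V)$. Consequently
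\beq
\|\Psi_s-\Psi\|\le s\,\big\|V\cdot\nabla\Psi+\tfrac12(\nabla\cdot V)\Psi\big\| .
\eeq
The gradient of $g$ is bounded, and $|\nabla\chi|\le C/G$. Differentiating the exponential in Eq.~[\ref{psi}] brings down $t_i/(2\tau_i\kappa_i)$, whose mean square over the decay time is $1/(2\kappa_i^2)\le1/(2G^2)$. Together with the bounds on $V$ and Eq.~[\ref{shells}], this gives
\beq
\|\Psi_s-\Psi\|^2\le Cs^2\int_{G\ge\delta}G^{-4}\,d\mu\le Cs^2\delta^{\,r-4}.
\eeq
Adding the two parts, $H^2\le C(\delta^r+s^2\delta^{r-4})$. The choice $\delta=\sqrt{s/c_0}$ proves Eq.~[\ref{hell}].

\end{document}
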